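# A Short Proof of the Blocking Threshold in a Reaction-Diffusion Model for Criminal Activity

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Berestycki, Rodríguez and Ryzhik that a bistable crime wave is stopped by a gap exactly when the length of the gap is at least a critical value. The proof consists of one comparison estimate, one quadrature and one energy identity, and it gives the critical length as the minimum of an explicit function. It also shows that two clauses of the original statement are false: the description of the critical steady state, and the uniformity in space of the invasion. We disprove both and prove corrected versions.

## 1 Introduction

Berestycki and Nadal [2] proposed a family of models in which crime and the willingness to commit it reinforce one another. Berestycki, Rodríguez and Ryzhik [3] used one of these models to ask how wide a policed zone must be to stop an advancing hotspot. Their system is

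$$s_t=s_{xx}-s+\alpha_L(x)u,\qquad u_t=g(s)-u. \tag{1}$$

Here $s$ is the propensity to commit a crime and $u$ is the level of crime. The payoff $\alpha_L$ vanishes on the *gap* $[0,L]$ and equals a constant $\alpha>0$ elsewhere, and

$$g(v)=\big(1-e^{-\beta(v-\theta)}\big)_+,\qquad \beta,\theta>0.$$

The main result of [3], Theorem 4, states that a front arriving from the left is blocked if $L\ge L^\star$ and propagates if $L<L^\star$. We prove this dichotomy, including the case $L=L^\star$, under the same hypotheses. The theorem cannot be proved word for word, because two of its clauses are false.

* It identifies $L^\star$ as the length for which a steady state leaves the gap with zero slope. That length exists and is unique, but it is always strictly larger than $L^\star$.
* Its formula (26) says that a whole half-line beyond the gap is invaded in finite time. In fact the invasion is only locally uniform.

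Statements and numbers quoted from [3] refer to the arXiv version, which we have not compared with the journal version.

The closest earlier work is that of Lewis and Keener [5] on the scalar gap problem. They reduce blocking to the existence of steady states, find these geometrically in the phase plane, and show that blocking sets in at a fold. This reduction and this picture are theirs. Nadin, Strugarek and Vauchelet [6] combine the phase plane with double shooting to prove a threshold theorem for a barrier made by a drift. We describe propagation through the limit of the front as $t\to\infty$, as Berestycki, Hamel and Matano [1] do for perforated walls. Our comparison lemma plays the role of their minimality property of that limit. It uses the stability of the two end states in a way that goes back to Fife and McLeod [4].

The simplification comes from prescribing the interval of *values* that a steady state takes in the gap, and only then computing the length of the gap. The matching problem becomes a single equal-area condition, and the steady state is given by one integral. Conversely, the first zero of the energy shows that every blocking steady state, monotone or not, needs a gap at least as long as one of these. This replaces the elliptic sub- and supersolutions and the sliding arguments of [3, Lemmas 4–8], and there are no curves to shoot or intersect. We use no lemma from the papers above.

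*Outline:* Section 2 contains the setting, the comparison lemma and the statements. The threshold theorem is proved in Section 3. Section 4 deals with the two false clauses and the correct characterization of $L^\star$, for which one computation is left to the appendix. Section 5 is a brief discussion.

## 2 Main Results

### 2.1 Definitions and Preliminaries

Set

$$f(v)=\alpha g(v)-v,\qquad F(v)=\int_0^v f,\qquad G(v)=\alpha\int_0^v g=F(v)+\frac{v^2}{2}.$$

As in [3], we assume that $f$ is bistable and that the hotspot is the invading state. That is, for some $a\in(\theta,1)$,

$$f<0\text{ on }(0,a),\quad f>0\text{ on }(a,1),\quad f(1)=0,\quad f'(1)<0,\quad F(1)>0.$$

Let $b\in(a,1)$ be the zero of $F$. Then $F<0$ on $(0,b)$ and $0<F<F(1)$ on $(b,1)$.

An *entire solution* is a continuous pair $(s,u):\mathbb R^2\to[0,1]^2$ that solves (1) in the sense of distributions. Let $H_\tau$ be the heat kernel. Sending the initial time to $-\infty$ in Duhamel's formula gives

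$$s(\cdot,t)=\int_0^\infty e^{-\tau}H_\tau*\big(\alpha_Lu(\cdot,t-\tau)\big)\,d\tau,\qquad u(\cdot,t)=\int_0^\infty e^{-\tau}g\big(s(\cdot,t-\tau)\big)\,d\tau. \tag{2}$$

The incoming wave is part of the data, as it is in [3, Theorem 4]. It is an entire solution $(\psi,\phi)(x-ct)$ for $L=0$, with $c>0$ and with $\psi$ decreasing from $1$ to $0$.

**Definition 1** (Front). A *front* is an entire solution $(\bar s,\bar u)$ that is nondecreasing in $t$ and satisfies

$$\sup_{x}|\bar s(x,t)-\psi(x-ct)|\to0\quad\text{as }t\to-\infty. \tag{3}$$

The solution considered in [3, Theorem 4] has these properties by definition. Remark 1 below constructs a front directly.

**Definition 2** (Steady State, Barrier). A *steady state* is a $C^1$ function $s:\mathbb R\to[0,1]$ with

$$s''=s-\alpha_L(x)g(s)\quad\text{for }x\ne0,L,\qquad s(-\infty)=1. \tag{4}$$

It is a *barrier* if also $s(+\infty)=0$.

If $s$ is a steady state, then $(s,g(s))$ is an entire solution. Since $f'(1)<0$, we can fix $\sigma\in(\theta,1)$ and $k<1$ such that $\alpha g'\le k$ on $[\sigma,1]$.

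**Lemma 1** (Comparison from $t=-\infty$). *Let $(s,u)$ and $(S,U)$ be entire solutions for gap lengths $L$ and $L'\le L$, respectively. Suppose that, for some $T$, at each point of $\mathbb R\times(-\infty,T]$ we have $s\le\theta$ or $S\ge\sigma$. Then $s\le S$ and $u\le U$ on $\mathbb R^2$.*

*Proof.* Let $M(t)$ and $D(t)$ be the suprema over $\mathbb R\times(-\infty,t]$ of $(s-S)_+$ and of $\alpha(g(s)-g(S))_+$. Both are bounded and nondecreasing. We have $\alpha_Lu-\alpha_{L'}U\le\alpha(u-U)_+$, and both kernels in (2) are positive with mass one. Therefore

$$M(t)\le\int_0^\infty e^{-\tau}D(t-\tau)\,d\tau\le D(t).$$

Where $s\le\theta$ we have $g(s)=0$. Where $S\ge\sigma$ we have $\alpha(g(s)-g(S))_+\le k(s-S)_+$. Thus $M(T)\le D(T)\le kM(T)$, so $M(T)=0$.

At all times $D\le\alpha\beta M$. Hence $M(t)\le\alpha\beta\int_T^tM$ for $t>T$, and $M\equiv0$ by Gronwall's inequality. Finally, $u\le U$ follows from (2). □

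### 2.2 Statement of Results

The function $G$ vanishes on $[0,\theta]$, and $G'>0$ on $(\theta,1]$. For $q\in(0,b]$ we have $G(q)\le q^2/2<1/2$, so $0<G(q)+F(1)<G(1)$. Hence there is a unique $p=p(q)\in(q,1)$ satisfying the equal-area condition

$$G(p)-G(q)=F(1), \tag{5}$$

and $p$ is a $C^1$ function of $q$. Define

$$\ell(q)=\int_q^{p}\frac{dv}{\sqrt{v^2-2G(q)}}=\log\frac{p+\sqrt{p^2-2G(q)}}{q+\sqrt{-2F(q)}}. \tag{6}$$

This function is continuous and positive on $(0,b]$. On $(0,\theta]$ it equals $\log(p(\theta)/q)$, which tends to $\infty$ as $q\to0$. Its range is therefore $[L^\star,\infty)$, where

$$L^\star:=\min_{0<q\le b}\ell(q)>0.$$

**Theorem 1** (Blocking Threshold). *Let $(\bar s,\bar u)$ be a front for the gap length $L$.*

(i) *If $L\ge L^\star$, the front is blocked. There is a strictly decreasing barrier $s_L$, with $s_L'(-\infty)=0$, such that $\bar s(x,t)\le s_L(x)$ and $\bar u(x,t)\le g(s_L(x))$ for all $x,t$.*

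(ii) *If $L<L^\star$, the front propagates. As $t\to\infty$ it converges locally uniformly to $(s_\infty,g(s_\infty))$, where $s_\infty$ is a steady state with $s_\infty(+\infty)=1$. Thus, for each $\epsilon>0$ there is $x_\epsilon>L$ such that, for every $X>x_\epsilon$ and some $t_{\epsilon,X}>0$,*

$$\bar s>1-\epsilon\quad\text{and}\quad\bar u>g(1)-\epsilon\qquad\text{for }x_\epsilon\le x\le X,\ t\ge t_{\epsilon,X}. \tag{7}$$

The two conclusions exclude each other, so the threshold is unique. It can also be recognized from the steady states alone.

**Theorem 2** (The Critical Barrier). *The length $L^\star$ is the only one for which there is exactly one barrier. This barrier is strictly decreasing, and it satisfies $s(L^\star)<b$ and $s'(L^\star)<0$.*

In [3], the critical length is instead characterized by $s(L)=b$ and $s'(L)=0$, and (7) is stated with $X=\infty$. The next result shows that both changes are necessary.

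**Proposition 1** (The Two False Clauses).

(a) *A steady state with $s(L)=b$ and $s'(L)=0$ exists if and only if $L=\ell(b)$. It is then unique, and it is a strictly decreasing barrier. However, $\ell(b)>L^\star$.*

(b) *For every $L$ and every $t$, a front satisfies $\bar s(x,t)\to0$ as $x\to+\infty$.*

## 3 Blocking and Propagation

### 3.1 Case I: Long Gaps

We switch off the payoff while the solution takes values in $[q,p]$, and then read off the length of the resulting gap.

**Lemma 2** (Explicit Barriers). *For $q\in(0,b]$ and $L=\ell(q)$ there is a strictly decreasing barrier $w_q$ with $w_q(L)=q$, $w_q'(L)=-\sqrt{-2F(q)}$ and $w_q'(-\infty)=0$.*

*Proof.* Let

$$W(v)=\begin{cases}-2F(v),&0\le v\le q,\\ v^2-2G(q),&q\le v\le p,\\ 2F(1)-2F(v),&p\le v\le1.\end{cases}$$

By (5), $W$ is continuous. It is positive on $(0,1)$, except that $W(b)=0$ when $q=b$. In that case its one-sided derivatives at $b$ are $-2f(b)$ and $2b$, which are nonzero. So $W^{-1/2}$ is locally integrable in $(0,1)$. It is not integrable at $0$ or $1$, where $W$ vanishes to second order. Hence

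$$x=\int_{w(x)}^{p}\frac{dv}{\sqrt{W(v)}}$$

defines a decreasing bijection $w:\mathbb R\to(0,1)$, with $w(0)=p$ and $w(\ell(q))=q$. It is $C^1$, with $w'=-\sqrt{W(w)}$. For $x\ne0,L$ we get $w''=\frac12W'(w)$, which equals $w$ in the gap and $-f(w)$ outside it. This is (4), and we take $w_q=w$. □

### 3.2 Case II: Short Gaps

The *energy* of a steady state is $E=\frac12(s')^2+F(s)$. It is continuous, and by (4) it is constant on each side of the gap. In the gap $s''=s$, so

$$E-G(s)=\tfrac12\big((s')^2-s^2\big)\quad\text{is constant on }[0,L]. \tag{8}$$

Suppose that $s$ has a limit $\lambda$ at one end of the line. Then $(s')^2$ and $s''$ also have limits there, and these vanish because $s$ is bounded. Hence

$$f(\lambda)=0,\qquad E=F(\lambda)\text{ on that side of the gap}. \tag{9}$$

In particular, $E(0)=F(1)>0$.

**Lemma 3** (First Zero of the Energy). *Let $s$ be a steady state with $E(L)\le0$. Let $y\in(0,L]$ be the first zero of $E$, and set $q=s(y)$. Then*

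$$q\in(0,b],\qquad s'(y)=-\sqrt{-2F(q)},\qquad y=\ell(q).$$

*In particular, $L\ge L^\star$.*

*Proof.* Since $F(q)=-\frac12s'(y)^2\le0$, we have $q\le b$. Also $q>0$, for otherwise $s(y)=s'(y)=0$ and $s\equiv0$. The constant in (8) is $-G(q)$, so on $[0,L]$

$$E=G(s)-G(q),\qquad (s')^2=s^2-2G(q).$$

At $x=0$ the first identity is (5), so $s(0)=p(q)$. On $[0,y)$, where $E>0$, it gives $s>q$. The second identity then gives $(s')^2>q^2-2G(q)\ge0$ there. As $s(0)>s(y)$, it follows that $s'=-\sqrt{s^2-2G(q)}$ on $[0,y]$. Separating variables yields $y=\ell(q)$. □

**Lemma 4** (Steady States for Short Gaps). *If $L<L^\star$, every steady state satisfies $s(+\infty)=1$.*

*Proof.* By Lemma 3, $E(L)>0$. At a critical point of $s$ in $(L,\infty)$ we thus have $F(s)>0$, that is, $s>b$. If $s=1$ at such a point, then $s\equiv1$ on $[L,\infty)$ and we are done. Otherwise $s''=-f(s)<0$ at every such point, so there is at most one. Then $s$ is eventually monotone and has a limit $\lambda$. By (9), $f(\lambda)=0$ and $F(\lambda)>0$, which forces $\lambda=1$. □

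### 3.3 Proof of Theorem 1

*Step 1 (Blocking):* Let $L\ge L^\star$. Choose $q$ with $\ell(q)=L$, and let $s_L=w_q$. By (3), there are $R$ and $T$ such that

$$\bar s(x,t)\le\theta\qquad\text{for }x\ge ct+R,\ t\le T. \tag{10}$$

Since $c>0$, we may decrease $T$ so that $s_L\ge\sigma$ on $(-\infty,cT+R]$. Lemma 1 with $(S,U)=(s_L,g(s_L))$ now gives (i).

*Step 2 (Propagation):* The front is bounded and nondecreasing in $t$, so it has a pointwise limit $(s_\infty,u_\infty)$. Dominated convergence in (2) gives

$$u_\infty=g(s_\infty),\qquad s_\infty=\tfrac12e^{-|\cdot|}*\big(\alpha_Lg(s_\infty)\big).$$

Hence $s_\infty$ is $C^1$ and solves the equation in (4). Moreover, $s_\infty\ge\bar s(\cdot,t)$ for every $t$, so (3) implies $s_\infty(-\infty)=1$. Thus $s_\infty$ is a steady state, and the convergence is locally uniform by Dini's theorem. If $L<L^\star$, Lemma 4 gives $s_\infty(+\infty)=1$, and (7) follows. □

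*Remark 1.* A front is easily obtained from the wave. Translate so that $\psi(0)=\theta$. By (2), $\phi=0$ on $[0,\infty)$, so for $t\le0$ the wave itself solves (1) for every $L$. Continue it to $t>0$ by Picard iteration, which preserves $0\le s\le1$ and $0\le u\le g(1)$. For $h>0$, the inequality $s(\cdot,t)\le s(\cdot,t+h)$ holds when $t\le-h$. The Gronwall step of Lemma 1 extends it to all $t$, and (2) gives the same for $u$. Since $u$ vanishes ahead of this front, Definition 1 uses weak inequalities where [3, Theorem 3] has strict ones.

## 4 Which Length Is Critical?

*Proof.* (Proposition 1) (a) Suppose that $s(L)=b$ and $s'(L)=0$. In the gap, $s=b\cosh(L-x)$ and $E=G(s)-G(b)$. So $L$ is the first zero of $E$, and Lemma 3 gives $L=\ell(b)$. Conversely, for $L=\ell(b)$ the barrier $w_b$ has these Cauchy data, and they determine the solution.

Now let $q\uparrow b$ in (6). The numerator is positive and $C^1$ up to $q=b$, because $p^2-2G(q)\ge p^2-q^2>0$. The denominator tends to $b$, and its derivative is

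$$1-\frac{f(q)}{\sqrt{-2F(q)}}\longrightarrow-\infty .$$

Hence $\ell'(q)\to+\infty$, and $b$ is not a minimum point of $\ell$.

(b) Estimate (10) holds for any $L$. Choose $R'$ so that $\psi(R-R')\ge\sigma$. Lemma 1, with $L'=0$ and $(S,U)=(\psi,\phi)(x-ct-R')$, gives $\bar s(x,t)\le\psi(x-ct-R')$ on $\mathbb R^2$. □

*Remark 2.* The error behind (a) occurs in the proof of [3, Lemma 5]. There, $w_b$ is observed to be a subsolution for shorter gaps, and it is inferred that every steady state for a shorter gap lies above it. The bistable steady problem has no such comparison principle.

Theorem 2 needs one more property of $\ell$, proved in the appendix.

**Lemma 5** (Unique Minimum). *The function $\ell$ has exactly one minimum point $q^\star$.*

*Proof.* (Theorem 2) Every barrier has $E(L)=0$ by (9), so Lemma 3 applies to it. In particular, there is no barrier when $L<L^\star$.

*Case 1: $L=L^\star$.* Lemma 3 gives $L^\star\le\ell(q)=y\le L^\star$. So $y=L^\star$ and $q=q^\star$, and any barrier has the same Cauchy data at $L^\star$ as $w_{q^\star}$. Thus $w_{q^\star}$ is the only barrier. By Proposition 1(a), $q^\star<b$, which gives both strict inequalities.

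*Case 2: $L>L^\star$.* There is $q<q^\star$ with $\ell(q)=L$, and this gives one decreasing barrier. If $L\le\ell(b)$, some $q\in(q^\star,b]$ gives a second.

Suppose that $L>\ell(b)$. For $q\in(\theta,b]$, put $\mu=\sqrt{2G(q)}$ and $r(q)=\operatorname{arccosh}(q/\mu)$. The continuous function $\ell+2r$ equals $\ell(b)$ at $b$ and tends to $\infty$ as $q\downarrow\theta$. Choose $q\in(\theta,b)$ with $\ell(q)+2r(q)=L$.

On $[0,\ell(q)]$ we have $w_q(x)=\mu\cosh(\ell(q)+r(q)-x)$. Keep $w_q$ for $x\le0$, and use this formula on all of $[0,L]$. At $L$ it has value $q$ and slope $+\sqrt{-2F(q)}$. The solution of $s''+f(s)=0$ with these data has zero energy, so it rises to $b$ and then decays to $0$. Using it on $[L,\infty)$ gives a second barrier, which is not monotone. □

## 5 Discussion

A steady state enters the gap with energy $F(1)$, and it can block the front only if its energy falls to zero within the gap. The number $\ell(q)$ is the distance needed to do this at height $q$. The critical length is the least of these distances, whereas the length singled out in [3] corresponds to the greatest height, $q=b$.

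The difference can be large. Take $\theta=3/8$ and $\alpha=1/g(1)$, and let $\beta\to\infty$. Then $G(v)\to(v-3/8)_+$ uniformly on $[0,1]$, so $F(1)\to1/8$ and $b\to1/2$. Formula (6) gives

$$\ell(b)\to\log2,\qquad L^\star\le\ell(\theta)\to\log\tfrac43 .$$

For large $\beta$, a gap of less than half the length $\ell(b)$ already stops the invasion.

## A Proof of Lemma 5

On $(0,\theta]$ the function $\ell$ is strictly decreasing. It therefore suffices to show that, for $q\in[\theta,b]$, it is a strictly convex function of $h=G(q)$. Put $\gamma=\alpha g$ and substitute $\eta=G(v)-h$ in (6). This gives

$$\ell=\int_0^{F(1)}\frac{d\eta}{\gamma(v)P(v)},\qquad v=G^{-1}(h+\eta)\in(\theta,1),\qquad P(v)=\sqrt{2(\eta-F(v))}>0 .$$

We show that the integrand is strictly convex in $h$ for each fixed $\eta\in(0,F(1))$. Primes denote derivatives in $v$. Note that $f''=\gamma''<0$ on $(\theta,1]$.

We first check that $P''\le0$. We have $P^3P''=-(f^2+f'P^2)$, so this is clear if $f'(v)\ge0$. If $f'(v)<0$, then $f'\le f'(v)$ and $f\ge0$ on $[v,1]$, and so

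$$f(v)^2=-2\int_v^1ff'\ \ge\ -2f'(v)\big(F(1)-F(v)\big)\ \ge\ -f'(v)P(v)^2 .$$

Now set $A=\gamma'/\gamma$ and $B=P'/P$. Since $dv/dh=1/\gamma$,

$$\frac{\partial}{\partial h}\frac1{\gamma P}=-\frac{A+B}{\gamma^2P},\qquad 
\frac{\partial^2}{\partial h^2}\frac1{\gamma P}=\frac1{\gamma^3P}\Big(3A^2+3AB+2B^2-\frac{\gamma''}{\gamma}-\frac{P''}{P}\Big).$$

The quadratic form is positive definite, $\gamma''<0$ and $P''\le0$. Hence the second derivative is positive. □
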